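# A short proof of the sharp lifespan law for heat equations with Hörmander operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruzhansky and Torebek determined the lifespan of solutions of $\partial_tu-\mathcal Lu=h(t)u^p$, where $\mathcal L$ is a homogeneous Hörmander sum of squares and $h\ge0$ is only locally integrable. We give a short, complete proof of their theorem. The hard half, the upper bound for the lifespan, follows by testing the equation against one explicit weight and integrating one differential inequality. It needs no heat kernel estimate, no Harnack inequality and no decomposition into scales. The resulting two-sided law holds for data of every size.

## 1. Setting and statement

Let $X_1,\dots,X_m$ be linearly independent smooth real vector fields on $\mathbb R^n$ that satisfy Hörmander's rank condition at $0$ and are homogeneous of degree one:
$$
X_j(f\circ\delta_\lambda)=\lambda\,(X_jf)\circ\delta_\lambda,\qquad
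\delta_\lambda x=(\lambda^{\sigma_1}x_1,\dots,\lambda^{\sigma_n}x_n),\qquad 1=\sigma_1\le\dots\le\sigma_n .
$$
Put $\mathcal L=\sum_jX_j^2$ and $q=\sum_i\sigma_i$. We consider
$$
\partial_tu-\mathcal Lu=h(t)u^p,\qquad u(0)=\varepsilon u_0,
$$
where $p>1$, $\varepsilon>0$, $0\le h\in L^1_{\rm loc}([0,\infty))$, and $0\le u_0\in L^1\cap L^\infty(\mathbb R^n)$ is nonzero. Set
$$
\alpha=\frac q2(p-1),\qquad H(T)=\int_0^Th(t)(1+t)^{-\alpha}\,dt\qquad(0\le T\le\infty).
$$

We use three published facts about the linear semigroup $P_t=e^{t\mathcal L}$, and no result from [RT].

* **(P1)** For $t>0$, $P_t$ has a nonnegative symmetric kernel $\Gamma_t$ with $\int\Gamma_t(x,y)\,dy=1$. It is a contraction semigroup on $L^1$ and $L^\infty$, strongly continuous on $L^1$.
* **(P2)** If $g$ is bounded and continuous, then $v(t,x)=P_tg(x)$ is continuous on $[0,\infty)\times\mathbb R^n$ with $v(0,\cdot)=g$. For $t>0$ it is smooth and solves $\partial_tv=\mathcal Lv$.
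* **(P3)** $\|P_tg\|_\infty\le C_X\,t^{-q/2}\|g\|_1$.

For the qualitative facts (P1) and (P2), see [BBo]. Fact (P3) follows from the bounds $\Gamma_t(x,y)\le C/|B(x,\sqrt t)|$ and $|B(x,r)|\ge cr^q$ for Carnot–Carathéodory balls; see [BBr]. We use (P3) only for existence, where the case $h=0$ of the theorem already asserts this decay of $P_tu_0$.

As in [RT], a *mild solution* on $[0,T)$ is a nonnegative $u\in C([0,T);L^1)$, bounded in $L^\infty$ on compact subintervals, such that
$$
u(t)=\Phi u(t):=\varepsilon P_tu_0+\int_0^th(s)\,P_{t-s}\big(u(s)^p\big)\,ds\qquad(0\le t<T).\tag{1}
$$
The integral is $L^1$-valued. The *lifespan* $T_\varepsilon$ is the supremum of those $T$ for which a mild solution exists.

**Theorem 1.** *There are constants $c_*,C_*,C>0$, depending only on $X$, $p$ and $u_0$, such that the following hold for every $h$ and every $\varepsilon>0$.*

**(A)** *If $T\in(0,\infty]$ and $\varepsilon^{p-1}H(T)\le c_*$, then there is a unique mild solution on $[0,T)$, and*
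$$
\sup_{0\le t<T}\Big[\|u(t)\|_1+(1+t)^{q/2}\|u(t)\|_\infty\Big]\le C\varepsilon.\tag{2}
$$

**(B)** $\ H(T_\varepsilon)\le C_*\,\varepsilon^{-(p-1)}$.

This contains the main theorem of [RT], which we recover in its original form in Section 5.

## 2. Previous work and what is new

For $\mathcal L=\Delta$ and $h\equiv1$, the critical exponent is due to Fujita [F], blow-up at that exponent to [H, S, KST], and the order of the lifespan to Lee and Ni [LN]. Meier [M] treated time-dependent coefficients, and Georgiev and Palmieri [GP] obtained lifespan estimates on the Heisenberg group. The Fujita exponent for the present operators was found by Chatzakou, Kassymov and Ruzhansky; see [RT, §1.1]. The blow-up criteria for general continuous $h$ in [CFL, MP] use a single time scale and do not give (B).

I know of two earlier arguments that collect the reaction over all scales for arbitrary locally integrable $h$.

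1. **Ruzhansky and Torebek** [RT, §3.2] start from two-sided Gaussian bounds. They introduce a family of backward heat functionals and a Gaussian energy, and prove an increment inequality and a cap on each time slab. They then telescope along a geometric grid, interlace several grids, and treat the final time interval separately.

2. **Ruzhansky, Torebek and Yang** [RTY] prove a sharp blow-up criterion on metric graphs by a shorter route, of the type introduced by Sugitani [S]. They derive one integral inequality for $t^{D/2}(P_tu(t))(x_0)$, where $D$ is the volume growth exponent. The key input is the pointwise comparison
$$
\Gamma_{2t-s}(x,y)\ge\kappa\,(s/t)^{D/2}\,\Gamma_s(x,y)\qquad(t\ge s,\ s\text{ large}).
$$
They reach it through the parabolic Harnack inequality and two-sided Gaussian bounds [RTY, Lemmas 2.12–2.13, Proposition 2.14].

**The new contribution is the proof of (B).** Like the second argument, it ends with one scalar inequality. However, it averages the solution against an explicit function instead of the heat kernel. The kernel comparison, the Harnack inequality and the Gaussian bounds are all replaced by the chain rule and the weak maximum principle. The Carnot–Carathéodory distance does not appear.

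The proof also starts at time $0$. This removes the waiting time $T_1$ and the $h$-dependent restriction $\varepsilon\le\varepsilon_0$ in [RT]. It applies as well to the Kolmogorov operator, for which [RT] leaves the upper bound unproved (Section 6).

Two further ideas are borrowed. Testing against a weight with $\mathcal Lw\ge-Kw$ is Kaplan's method [K]. Deriving a differential inequality for a weighted space-time integral of $u^p$ is in the spirit of Ikeda and Sobajima [IS]. The proof of (A) is the classical argument of Weissler [W] and Meier [M], included for completeness.

## 3. Proof of (B)

### The weight

Define
$$
N(x)=\sum_{i=1}^n|x_i|^{2q/\sigma_i},\qquad w=\frac1{1+N},\qquad
w_t=w\circ\delta_{1/\sqrt{1+t}}=\frac1{1+(1+t)^{-q}N}\quad(t\ge0).
$$
Here the subscript $t$ is a parameter. Since $2q/\sigma_i\ge2$, the function $N$ is $C^2$. It vanishes only at $0$, tends to infinity at infinity, and satisfies $N\circ\delta_\lambda=\lambda^{2q}N$.

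The Jacobian of $\delta_\lambda$ is $\lambda^q$, so $|\{N\le r\}|=r^{1/2}|\{N\le1\}|$. Hence
$$
V:=\int w\,dx\le\int_0^1|\{N\le1/a\}|\,da<\infty,\qquad \int w_t\,dx=V(1+t)^{q/2}.\tag{3}
$$

**Lemma 2.** *Let $K=\max_{\{N=1\}}|\mathcal LN|$. Then*
$$
P_{t-s}w_t\ge e^{-K}w_s\qquad(0\le s\le t).
$$

*Proof.* The function $\mathcal LN$ is continuous and homogeneous of degree $2q-2\ge0$. Thus $|\mathcal LN|\le KN^{1-1/q}\le K(1+N)$, and the chain rule gives
$$
\mathcal Lw=-w^2\mathcal LN+2w^3\sum_j(X_jN)^2\ge-Kw .
$$
Fix $t$ and put $\kappa=K/(1+t)$. By homogeneity, $\mathcal Lw_t\ge-\kappa w_t$. So $(\tau,x)\mapsto e^{-\kappa\tau}w_t(x)$ is a subsolution of the heat equation, and the weak maximum principle gives
$$
P_\tau w_t\ge e^{-\kappa\tau}w_t\qquad(0\le\tau\le t).\tag{4}
$$

In detail, let $\eta>0$ and $v=P_\tau w_t-e^{-\kappa\tau}w_t+\eta\tau$ on $[0,t]\times\mathbb R^n$. By (P2), $v$ is continuous, vanishes at $\tau=0$, and satisfies $(\partial_\tau-\mathcal L)v\ge\eta$ for $\tau>0$. Also $v\ge-w_t$, and $w_t\to0$ at infinity. If $v$ were negative somewhere, it would therefore attain its minimum at a point with $\tau>0$. At that point $\partial_\tau v\le0\le\mathcal Lv$, a contradiction. Letting $\eta\to0$ proves (4).

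Now take $\tau=t-s$ in (4), and use $\kappa\tau\le K$ and $w_t\ge w_s$. ∎

### The differential inequality

Let $u$ be a mild solution on $[0,T)$, and set
$$
M(t)=\varepsilon\int u_0\,w_0\,dx+\int_0^th(s)\int u(s)^p\,w_s\,dx\,ds\qquad(0\le t<T).
$$
The inner integral is at most $\|u(s)\|_\infty^{p-1}\|u(s)\|_1$, so $M$ is locally absolutely continuous. Moreover $M\ge M(0)>0$.

Multiply (1) by the bounded function $w_t$ and integrate in $x$. By the symmetry of the semigroup and Lemma 2,
$$
\int u(t)\,w_t\,dx=\varepsilon\int u_0\,P_tw_t\,dx+\int_0^th(s)\int u(s)^p\,P_{t-s}w_t\,dx\,ds\ \ge\ e^{-K}M(t).\tag{5}
$$
Hölder's inequality, (3) and (5) give, for almost every $t$,
$$
M'(t)=h(t)\int u(t)^pw_t\,dx\ \ge\ h(t)\,\frac{\big(\int u(t)w_t\,dx\big)^p}{\big(\int w_t\,dx\big)^{p-1}}\ \ge\ \frac{e^{-pK}}{V^{p-1}}\,h(t)(1+t)^{-\alpha}M(t)^p .
$$
Divide by $M^p$ and integrate:
$$
\frac{e^{-pK}}{V^{p-1}}\,H(t)\le\frac{M(0)^{1-p}-M(t)^{1-p}}{p-1}\le\frac{M(0)^{1-p}}{p-1}\qquad(0\le t<T).
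$$
Every $t<T_\varepsilon$ lies in such an interval $[0,T)$. Letting $t\uparrow T_\varepsilon$ proves (B), with
$$
C_*=\frac{e^{pK}}{p-1}\left(\frac{\int w\,dx}{\int u_0\,w\,dx}\right)^{p-1}.\qquad∎
$$

**Why this captures all scales.** Kaplan's method with the fixed weight $w_t$ on all of $[0,t]$ bounds only $(1+t)^{-\alpha}\int_0^th$, which gives nothing in the critical case. In (5), the mass created at time $s$ is instead counted with the smaller weight $w_s$. The integrand of $M$ then does not depend on the final time, and Hölder's inequality at time $s$ costs only $(1+s)^{-\alpha}$.

## 4. Proof of (A)

Let $\mathcal C$ be the set of nonnegative $v\in C([0,T);L^1)$ that are bounded in $L^\infty$ on compact subintervals. If $v\in\mathcal C$, then $v^p\in\mathcal C$. Hence $\Phi v\in\mathcal C$, by (P1) and dominated convergence. If $v,\tilde v\in\mathcal C$ are bounded by $B$ on $[0,t]$, then
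$$
\|\Phi v(t)-\Phi\tilde v(t)\|_1\le pB^{p-1}\int_0^th(s)\,\|v(s)-\tilde v(s)\|_1\,ds.\tag{6}
$$
By Gronwall's lemma, mild solutions are therefore unique.

By (P1) and (P3), $A:=\sup_{t\ge0}(1+t)^{q/2}\|P_tu_0\|_\infty$ is finite. Put
$$
U(t)=\varepsilon P_tu_0,\qquad c_*=\frac1{2p\,(2A)^{p-1}},
$$
and suppose that $\varepsilon^{p-1}H(T)\le c_*$. Define $v_0=0$ and $v_{k+1}=\Phi v_k$. We claim that
$$
0\le v_{k+1}-v_k\le2^{-k}U\qquad\text{on }[0,T).\tag{7}
$$
For $k=0$ this holds because $v_1=U$. Let $k\ge1$ and assume (7) for all smaller indices. Then $0\le v_{k-1}\le v_k\le2U$, so
$$
0\le v_k(s)^p-v_{k-1}(s)^p\le p\,(2A\varepsilon)^{p-1}(1+s)^{-\alpha}\,2^{1-k}U(s).
$$
Apply $h(s)P_{t-s}$ and integrate over $s\in[0,t]$. Since $P_{t-s}U(s)=U(t)$, we obtain
$$
0\le v_{k+1}(t)-v_k(t)\le p\,(2A\varepsilon)^{p-1}H(T)\,2^{1-k}U(t)\le2^{-k}U(t).
$$
This proves (7).

Consequently $v_k$ converges in $L^1\cap L^\infty$, uniformly on $[0,T)$, to some $u\in\mathcal C$ with $U\le u\le2U$. By (6), $u=\Phi u$. Finally, $u\le2U$ gives (2) with $C=2(\|u_0\|_1+A)$. ∎

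## 5. The theorem in its original form

**Corollary 3** ([RT, Theorem 1.2]). *Put $c_{\rm fp}=c_*$, $C_{\rm up}=2^\alpha C_*$ and $T_1=1$. These constants depend only on $X$, $p$ and $u_0$.*

*(a) If $T\in(0,\infty]$ and $\varepsilon^{p-1}H(T)\le c_{\rm fp}$, then $T_\varepsilon\ge T$ and (2) holds.*

*(b) For every $\varepsilon>0$ and every $\tau\in[T_1,T_\varepsilon)$,*
$$
\int_{T_1}^\tau h(t)\,t^{-\alpha}\,dt\le C_{\rm up}\,\varepsilon^{-(p-1)},\qquad H(\tau)\le H(T_1)+C_{\rm up}\,\varepsilon^{-(p-1)} .
$$

*(i) If $H(\infty)<\infty$, then $T_\varepsilon=\infty$ whenever $\varepsilon^{p-1}H(\infty)\le c_{\rm fp}$.*

*(ii) If $H(\infty)=\infty$, then for every $\varepsilon>0$ we have $T_\varepsilon<\infty$ and*
$$
c_{\rm fp}\,\varepsilon^{-(p-1)}\le H(T_\varepsilon)\le2C_{\rm up}\,\varepsilon^{-(p-1)} .
$$

In [RT], the last display is asserted only for $\varepsilon\le\varepsilon_0=(C_{\rm up}/H(T_1))^{1/(p-1)}$.

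*Proof.* Part (a) is (A), and (i) is its case $T=\infty$. Part (b) follows from (B), because $t^{-\alpha}\le2^\alpha(1+t)^{-\alpha}$ for $t\ge1$.

In case (ii), (B) forces $T_\varepsilon<\infty$ and gives the upper bound. Suppose that $\varepsilon^{p-1}H(T_\varepsilon)<c_*$. By continuity of $H$, we would have $\varepsilon^{p-1}H(T)\le c_*$ for some $T>T_\varepsilon$, contradicting (A). ∎

## 6. Two by-products

**The critical amplitude.** Let $\varepsilon_*=\sup\{\varepsilon:T_\varepsilon=\infty\}$. If $0<H(\infty)<\infty$, then (A) and (B) give
$$
c_*\le\varepsilon_*^{\,p-1}H(\infty)\le C_* .
$$
The upper bound in [RT, Theorem 1.3(ii)] requires the extra hypothesis $H(\infty)\ge2H(T_1)$.

**The Kolmogorov operator.** Theorem 1 also holds for $\mathcal L=\Delta_x+\langle x,\nabla_y\rangle$ on $\mathbb R^d\times\mathbb R^d$, with $\delta_\lambda(x,y)=(\lambda x,\lambda^3y)$ and $q=4d$. This confirms an expectation stated in [RT, §1.5].

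Here the semigroup is given by Kolmogorov's classical formula $P_tg(x,y)=(G_t*g)(x,y+tx)$, where $G_t$ is the centred Gaussian density with covariance
$$
\begin{pmatrix}2tI&t^2I\\ t^2I&\tfrac23t^3I\end{pmatrix}.
$$
The shear $(x,y)\mapsto(x,y+tx)$ preserves volume, and $\|G_t\|_\infty=c\,t^{-2d}$. So (P3) holds, as does (P1) apart from symmetry, and Section 4 is unchanged.

Symmetry was used only in (5), so it suffices to prove Lemma 2 for the adjoint $P_t^*$. This is the conjugate of $P_t$ by $y\mapsto-y$, and it satisfies (P2) for $\mathcal L^*=\Delta_x-\langle x,\nabla_y\rangle$. The operator $\mathcal L^*$ is homogeneous of degree two, its drift term vanishes at a spatial minimum, and
$$
\mathcal L^*w=-w^2\mathcal L^*N+2w^3|\nabla_xN|^2 .
$$
Hence the proof of Lemma 2 applies with $K=\max_{\{N=1\}}|\mathcal L^*N|$.

## References

[BBo] S. Biagi and A. Bonfiglioli, Global heat kernels for parabolic homogeneous Hörmander operators, *Israel J. Math.* 259 (2024).

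[BBr] S. Biagi and M. Bramanti, Global Gaussian estimates for the heat kernel of homogeneous sums of squares, *Potential Anal.* 59 (2023).

[CFL] R. Castillo, R. Freire and M. Loayza, Global and nonglobal solutions for an abstract semilinear heat equation, arXiv:2610.04550.

[F] H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, *J. Fac. Sci. Univ. Tokyo Sect. I* 13 (1966), 109–124.

[GP] V. Georgiev and A. Palmieri, Lifespan estimates for local in time solutions to the semilinear heat equation on the Heisenberg group, *Ann. Mat. Pura Appl.* 200 (2021), 999–1032.

[H] K. Hayakawa, On nonexistence of global solutions of some semilinear parabolic differential equations, *Proc. Japan Acad.* 49 (1973), 503–505.

[IS] M. Ikeda and M. Sobajima, Sharp upper bound for lifespan of solutions to some critical semilinear parabolic, dispersive and hyperbolic equations via a test function method, *Nonlinear Anal.* 182 (2019), 57–74.

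[K] S. Kaplan, On the growth of solutions of quasi-linear parabolic equations, *Comm. Pure Appl. Math.* 16 (1963), 305–330.

[KST] K. Kobayashi, T. Sirao and H. Tanaka, On the growing up problem for semilinear heat equations, *J. Math. Soc. Japan* 29 (1977), 407–424.

[LN] T.-Y. Lee and W.-M. Ni, Global existence, large time behavior and life span of solutions of a semilinear parabolic Cauchy problem, *Trans. Amer. Math. Soc.* 333 (1992), 365–378.

[M] P. Meier, On the critical exponent for reaction-diffusion equations, *Arch. Rational Mech. Anal.* 109 (1990), 63–71.

[MP] G. Meglioli and F. Punzo, Semigroup criteria for blow-up and global existence of semilinear heat equations on metric measure spaces, arXiv:2610.01588.

[RT] M. Ruzhansky and B. T. Torebek, Sharp lifespan estimates for heat equations with Hörmander operators, arXiv:2610.40547.

[RTY] M. Ruzhansky, B. T. Torebek and Z. Yang, Sharp Fujita criteria for semilinear heat equations on metric graphs, arXiv:2612.08928.

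[S] S. Sugitani, On nonexistence of global solutions for some nonlinear integral equations, *Osaka J. Math.* 12 (1975), 45–51.

[W] F. B. Weissler, Existence and non-existence of global solutions for a semilinear heat equation, *Israel J. Math.* 38 (1981), 29–40.
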